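\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\T}{{\rm T}}
\newcommand{\B}{{\rm B}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\End}{\operatorname{End}}
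\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\n}{{\mathfrak n}}

\begin{document}
\title{The Galois group of the category of\\ rational mixed Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Goncharov and Zhu identified the Tannakian Hopf algebra of mixed Hodge--Tate structures with $\Q\oplus\bigoplus_n\C^*_\Q\otimes\C^{\otimes n-1}$. We remove the Tate hypothesis. The Hopf algebra of all rational mixed Hodge structures, relative to the pure ones, is canonically the quotient of a quasi-shuffle algebra by four explicit families of relations.

The same presentation, applied to dg-algebras, describes variations of mixed Hodge structure with arbitrary graded pieces on any connected complex manifold, and admissible variations on any smooth connected variety. It also describes mixed Breuil--Kisin--Fargues modules with arbitrary pure pieces. The Tate case of this last result is a conjecture of Goncharov and Zhu. With integral coefficients no such Hopf algebra exists.
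\end{abstract}

\section{Introduction and main constructions}

\subsection{Summary}

\paragraph{The Hopf dg-algebra of a period triple.}
Let $k$ be a field of characteristic zero. Unmarked tensor products of vector spaces are over $k$.

\begin{definition}
A period triple $R=(A,C,B)$ consists of a commutative dg-algebra $C$ in non-negative degrees, not required to have a unit, and two dg-subalgebras $A,B\subset C$ with $A\cap B=0$. We put $E:=C/(A\oplus B)$.
\end{definition}

The model to keep in mind is $V_\Q\subset V_\C\supset F^0V_\C$ for a Hodge structure $V$ of negative weight.

Write the elements of the tensor algebra $\T(C)$ as combinations of words $[c_1|\dots|c_n]$. Give $\T(C)$ the differential of a tensor product of complexes, the deconcatenation coproduct $\Delta$, and the quasi-shuffle product, whose unit is the empty word:
\begin{equation}\label{product}
[c|u]*[c'|v]=\bigl[c\,\big|\,u*[c'|v]\bigr]+(-1)^{|c'|(|c|+|u|)}\bigl[c'\,\big|\,[c|u]*v\bigr]-(-1)^{|c'||u|}[cc'|u*v].
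\end{equation}
This is the standard commutative Hopf algebra of \cite{NR}, \cite{Ho}, formed in the category of complexes.

\begin{definition}
$\A(R)$ is the quotient of the vector space $\T(C)$ by the relations
\begin{align}
[u|c|a|v]&=[u|ca|v], & [u|b|c|v]&=[u|bc|v],\label{inner}\\
[a|v]&=0, & [u|b]&=0,\label{outer}
\end{align}
where $a\in A$, $b\in B$, $c\in C$, and $u,v$ are words, possibly empty.
\end{definition}

\begin{theorem}\label{ThAlg}
The operations $d$, $\Delta$, $*$ descend to $\A(R)$ and make it a commutative Hopf dg-algebra. Its associated graded for the filtration by the length of words is $\T(E)$.
\end{theorem}

\paragraph{Applications.}
In each of the following cases we write down a period triple $R$, and show that $H^0(\A(R))$ is canonically the Tannakian Hopf algebra of the category.
\begin{enumerate}
\item {\it All rational mixed Hodge structures}, graded-polarizable or not (Theorem \ref{Main}). The Hodge--Tate case is the main theorem of \cite{GZ}.
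\item {\it Variations of mixed Hodge structure} on a connected complex manifold (Theorem \ref{ThVar}). The result is global, and the graded pieces are arbitrary pure variations. The local Hodge--Tate case is in \cite[\S4]{GZ}.
\item {\it Admissible variations} on a smooth connected complex variety (Theorem \ref{ThAdm}).
\item {\it Mixed Breuil--Kisin--Fargues modules} (Theorem \ref{ThBKF}). The Tate case proves the conjecture stated in \cite[\S5.2]{GZ}.
\end{enumerate}
The Galois group of the pure objects is an input of the construction, as ${\mathbb G}_m$ is in the Tate case.

\subsection{Main example: the category of mixed Hodge structures}\label{mainex}

\paragraph{The Tannakian Galois group.}
Let $k=\Q$. Call a Hodge structure {\it split} if it is a direct sum of pure ones. Fix a Tannakian subcategory $\cS$ of the category of split Hodge structures, with Galois group $G$. For instance, $\cS$ may consist of all split structures, of the polarizable ones, or of the sums of Tate structures.

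The mixed Hodge structures $H$ with $\gr^WH\in\cS$ form a Tannakian category. Its Galois group for the fiber functor $H\mapsto\gr^WH$ is ${\rm U}\rtimes G$, with ${\rm U}$ pro-unipotent. We want to describe the $G$-equivariant Hopf algebra
\[
\cH_\cS:={\mathcal O}({\rm U}).
\]
It is spanned by the {\it framed objects} $(f,H,v)$, where $v\in\gr^WH$ and $f\in(\gr^WH)^\vee$. Such a triple stands for the function $u\mapsto f(uv)$ on ${\rm U}$.

\paragraph{The period triple.}
The algebra $\OO:={\mathcal O}(G)$ is an ind-object of $\cS$ by right translations. Let $\OO_-$ be its part of negative weight. It is spanned by the matrix coefficients of the pure objects of negative weight. Set
\begin{equation}\label{RS}
R_\cS:=\bigl(\OO_-,\ \ \OO_-\otimes\C,\ \ F^0(\OO_-\otimes\C)\bigr).
\end{equation}
This is a period triple in degree $0$, since a rational vector of negative weight which lies in $F^0$ is zero. The group $G$ acts on it by left translations.

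\paragraph{The period map.}
Put $V=\gr^WH$. Choose two splittings of the weight filtration: a rational one $s_W:V\to H$, and a complex one $s_F:V_\C\to H_\C$ which respects $F$. Write $s_F^{-1}s_W=1+x$. For dual bases $e_i$, $e^i$ of $V$ and $V^\vee$, the functions $x_{ij}(\gamma):=e^i(\gamma x\gamma^{-1}e_j)$ on $G$ belong to $\OO_-\otimes\C$. Set
\begin{equation}\label{periodmap}
\cP(e^i,H,e_j):=\delta_{ij}+\sum_{n\geq1}(-1)^n\sum_{i_1,\dots,i_{n-1}}[x_{ii_1}|x_{i_1i_2}|\dots|x_{i_{n-1}j}].
\end{equation}

\begin{theorem}\label{Main}
The class of (\ref{periodmap}) in $\A(R_\cS)$ is independent of $s_W$ and $s_F$, and defines a $G$-equivariant isomorphism of Hopf algebras
\[
\cP:\cH_\cS\stackrel{\sim}{\longrightarrow}\A(R_\cS).
\]
So the mixed Hodge structures with $\gr^W$ in $\cS$ form a tensor category canonically equivalent to that of $\A(R_\cS)$-comodules in $\cS$.
\end{theorem}

\paragraph{Example: the weights 1 and 2.}
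Let $A_n,B_n,C_n$ be the parts of (\ref{RS}) coming from pure objects of weight $-n$. This grades $\A=\A(R_\cS)$. We have $\A_1=C_1/(A_1+B_1)$. For $V$ of weight $-1$, the space $(V\otimes\A_1)^G$ is the rational intermediate Jacobian $V_\C/(V+F^0)$. Next,
\[
\A_2=\frac{C_2/(A_2+B_2)\ \oplus\ (C_1/A_1)\otimes(C_1/B_1)}{\langle\, c\otimes a-ca,\ \ b\otimes c-bc\,\rangle}.
\]
A biextension with graded pieces $\Q(0)$, $V$, $\Q(1)$ has the invariant $\sum_i[x_{2i}|x_{i0}]-[x_{20}]\in\A_2$, where $i$ runs over a basis of $V$. A change of $s_W$ adds terms $x_{2i}a_{i0}$ to $x_{20}$, and a change of $s_F$ adds terms $b_{2i}x_{i0}$. The two relations absorb them.

\paragraph{Example: Hodge--Tate structures.}
Here $R_\cS=(t\Q[t],\,t\C[t],\,0)$, where $t$ is the character of $\Q(1)$. The first relation in (\ref{inner}) gives $[ct^n]=[ct|t|\dots|t]$. Identifying $t$ with $2\pi i$, we obtain $\A_{2n}=\C^*_\Q\otimes\C^{\otimes n-1}$, with the product and the period map of \cite{GZ}; see Lemma \ref{Tate}.

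\paragraph{Earlier work.}
The groups ${\rm Ext}^1$ of mixed Hodge structures were computed by Carlson \cite{Ca}, and the higher ones vanish by Beilinson \cite{Be}. This accounts for the size of $\cH_\cS$, but gives no canonical model. Over ${\mathbb R}$, Deligne \cite{De} found canonical generators of the Lie algebra of ${\rm U}$; for real variations on compact K\"ahler manifolds see \cite{Ks}. Over $\Q$, the explicit descriptions known to us concern the Tate case: that of \cite{GZ}, and Terasoma's coalgebra, obtained from the bar complex of the Deligne algebra \cite{Te}. The results of Hain--Zucker \cite{HZ} and Arapura \cite{Ar} express admissible variations through fundamental groups, taking the category of mixed Hodge structures as given.

We take from \cite{GZ} the use of quasi-shuffles and the shape of formula (\ref{periodmap}). The use of ${\mathcal O}(G)$ as a system of coefficients follows Hain \cite{Ha}. The associative algebra defined by the relations (\ref{inner}) alone is an instance of Sheiham's ring $T(M,p)$ \cite{Sh}.

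\paragraph{The structure of the paper.}
Section \ref{S2} proves Theorem \ref{ThAlg}. Section \ref{S3} identifies comodules with period matrices and deduces Theorem \ref{Main}. Section \ref{S4} treats variations, and Section \ref{S5} the $p$-adic case. The Appendix shows that $\Q$ cannot be replaced by $\Z$. No result of \cite{GZ} is used in the proofs.

\section{The Hopf dg-algebra $\A(R)$ for a period triple $R$}\label{S2}

\subsection{The product and the coproduct}

Let $I\subset\T(C)$ be the span of the relations (\ref{inner}), and $J$ the span of (\ref{inner}) and (\ref{outer}). Both are stable under $d$. Since $I$ is a two-sided ideal for concatenation, $\U:=\T(C)/I$ is an associative dg-algebra. We write its product by juxtaposition. Then
\[
\A(R)=\U/([A]\,\U+\U\,[B]).
\]

\begin{lemma}\label{biideal}
$J$ is a coideal for $\Delta$ and an ideal for $*$.
\end{lemma}

\begin{proof}
The counit vanishes on $J$. In $\Delta([u|c|a|v]-[u|ca|v])$, the cuts to the left of $c$ pair off into $\T(C)\otimes I$, and the cuts to the right of $a$ pair off into $I\otimes\T(C)$. The remaining term is $[u|c]\otimes[a|v]\in\T(C)\otimes J$. In each term of $\Delta[a|v]$, one of the two factors begins with $a$. The relations involving $B$ are the mirror images of these. So $J$ is a coideal.

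The product $w*w'$ is the sum over all ways to interleave the two words, where a letter of $w$ may be merged with a letter of $w'$. Each term carries the Koszul sign and a factor $-1$ for each merger.

Let $w=[u|c|a|v]$. Group the terms of $w*w'$ according to the quasi-shuffle of $[u|c|v]$ and $w'$ which is left when $a$ is erased. In that quasi-shuffle let $\tilde c$ be the letter containing $c$. Let $y_1,\dots,y_r$ be the maximal run of unmerged letters of $w'$ which follows $\tilde c$. The group contributes
\[
\sum_{j=0}^r\varepsilon_j[\dots|\tilde c|y_1|\dots|y_j|a|y_{j+1}|\dots]-\sum_{j=1}^r\varepsilon_j[\dots|\tilde c|y_1|\dots|y_ja|y_{j+1}|\dots].
\]
The same sign $\varepsilon_j$ occurs in both sums, since the original letters stand in the same order. Modulo $I$, the terms with $j\geq1$ cancel. The term with $j=0$ becomes $\varepsilon_0[\dots|\tilde ca|\dots]$, which is the corresponding term of $[u|ca|v]*w'$. Hence $([u|c|a|v]-[u|ca|v])*w'\in I$.

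For $w=[a|v]$, use the initial run of unmerged letters of $w'$. The same cancellation leaves only words beginning with $a$. The mirror argument treats $B$.
\end{proof}

\subsection{A normal form}

\begin{proposition}\label{normal}
Let $Z$ be a graded vector space complement to $A\oplus B$ in $C$. Then $\T(Z)\to\A(R)$ is an isomorphism of coalgebras, which identifies the filtrations by length.
\end{proposition}

\begin{proof}
Choose a basis of $C$ which is a union of bases of $A$, $Z$ and $B$. Read (\ref{inner}) as the reduction rules $[c|a]\to[ca]$ and $[b|c]\to[bc]$ on words in this basis. The two rules agree on $[b|a]$, and they decrease the length. No basis vector lies in both $A$ and $B$, so the only overlaps are
\[
[c|a|a'],\qquad[b|c|a],\qquad[b|b'|c].
\]
Since $C$ is associative and $A$, $B$ are subalgebras, both reductions of an overlap lead to the product of its three letters. By the diamond lemma \cite[Theorem 1.2]{Bg}, the irreducible words form a basis of $\U$.

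A word is irreducible when a letter from $A$ can only be its first letter, and a letter from $B$ only its last. So multiplication is an isomorphism
\[
(k\oplus A)\otimes\T(Z)\otimes(k\oplus B)\stackrel{\sim}{\longrightarrow}\U.
\]
It is left $A$-linear and right $B$-linear. Passing to the quotient gives $\T(Z)\cong\A(R)$. Finally, $\T(Z)$ is a subcoalgebra of $\T(C)$, and reductions never increase the length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThAlg}]
By Lemma \ref{biideal}, $\A(R)$ is a commutative dg-bialgebra. It is conilpotent, so it has an antipode. A word with a letter in $A$ or $B$ equals zero or a shorter word. This gives a canonical map of complexes $\T(E)\to\gr\,\A(R)$, which is bijective by Proposition \ref{normal}.
\end{proof}

\begin{corollary}\label{quis}
i) A map of period triples which is a quasi-isomorphism on $E$ induces a quasi-isomorphism of the Hopf dg-algebras $\A(R)$.

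ii) The words of length one give a quasi-isomorphism $k\oplus E[-1]\to{\rm Cobar}(\A(R))$.
\end{corollary}

\begin{proof}
Filter by the total length. Part i) follows from the K\"unneth formula. For $n\geq1$, the $n$-th graded piece of the cobar complex is $E^{\otimes n}[-1]\otimes(k\stackrel{=}{\to}k)^{\otimes n-1}$, with one factor for each place where a word can be cut. It is acyclic for $n\geq2$.
\end{proof}

\subsection{Tate triples}

\begin{lemma}\label{Tate}
Let $\Lambda\neq0$ be a commutative unital $k$-algebra, $R=(tk[t],\,t\Lambda[t],\,0)$, and $R_1=\Lambda t$. Then
\[
\A(R)=k\oplus\bigoplus_{n\geq1}(R_1/kt)\otimes R_1^{\otimes n-1}.
\]
The coproduct is deconcatenation. The product is given by (\ref{product}), with the merged letter $cc'$ replaced by $cc't^{-1}\otimes t$.
\end{lemma}

\begin{proof}
The rule $[\lambda t^n]\mapsto\lambda t\otimes t^{\otimes n-1}$ respects (\ref{inner}). It defines an inverse to the algebra map $\T(R_1)\to\U$. Under this isomorphism $[A]\,\U=t\otimes\T(R_1)$.
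\end{proof}

These formulas are the definition of the Hopf algebras of \cite[\S\S1.2, 5.1]{GZ}. The same substitution turns (\ref{periodmap}) into the period map of \cite[\S1.4]{GZ}.

\section{The period morphism}\label{S3}

\subsection{Period matrices}

Let an affine group scheme $G$ over $k$ act on a period triple $R$. We assume that
\begin{equation}\label{split}
A^0\oplus B^0\text{ has a $G$-stable complement in }C^0.
\end{equation}
The letters $V,V'$ denote finite dimensional representations of $G$. For any representation $K$, put $K\langle V\rangle:=(V\otimes K)^G$. Thus $C\langle\End V\rangle$ consists of the invariant matrices with entries in $C$. We adjoin a new unit $1$ to $C$, and extend $c\mapsto[c]$ by sending $1$ to the empty word.

\begin{definition}
A period matrix on $V$ is an element $g=1+x$ with $x\in C^0\langle\n\rangle$, where $\n\subset\End V$ is the algebra of endomorphisms which strictly lower some finite filtration of $V$ by subrepresentations.

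A morphism $(V,g)\to(V',g')$ is a map $f\in\Hom_G(V,V')$ such that
\begin{equation}\label{mor}
(f+b)\,g=g'(f+a)\quad\text{for some }a\in A^0\langle\Hom(V,V')\rangle,\ b\in B^0\langle\Hom(V,V')\rangle.
\end{equation}
A period matrix is horizontal if
\begin{equation}\label{hor}
dg=g\alpha-\beta g\quad\text{for some }\alpha\in A^1\langle\End V\rangle,\ \beta\in B^1\langle\End V\rangle.
\end{equation}
The horizontal period matrices form a category ${\rm Per}(R)$, with the tensor product $g\otimes g'$.
\end{definition}

\begin{lemma}\label{lead}
Let $g$ be a period matrix, and $Z^n$ a vector space complement to $A^n\oplus B^n$ in $C^n$. Then the following map is bijective:
\[
\End V\otimes(A^n\oplus Z^n\oplus B^n)\longrightarrow\End V\otimes C^n,\qquad(\alpha,\zeta,\beta)\longmapsto g\alpha+\zeta-\beta g.
\]
Moreover, (\ref{hor}) implies $d\alpha+\alpha^2=0$ and $d\beta+\beta^2=0$.
\end{lemma}

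\begin{proof}
The filtration of $V$ induces a finite filtration of $\End V$. On the associated graded the map is $(\alpha,\zeta,\beta)\mapsto\alpha+\zeta-\beta$, which is bijective. Differentiating (\ref{hor}) gives $g(d\alpha+\alpha^2)-(d\beta+\beta^2)g=0$. Now use the injectivity for $n=2$.
\end{proof}

\subsection{Period matrices and comodules}

Invert $[g]=1+[x]$ in the algebra of matrices over the concatenation algebra $\T(C)$:
\[
\Phi(g):=[g]^{-1}=\sum_{n\geq0}(-1)^n[x]^n.
\]
The sum is finite, and its entries are the expressions (\ref{periodmap}). We use the same notation for its images over $\U$ and over $\A=\A(R)$.

Since $\A$ has no negative degrees, $H^0(\A)=\ker(d:\A^0\to\A^1)$ is a Hopf subalgebra of $\A^0$. An equivariant comodule structure on $V$ is an invariant matrix $\rho$ with $\Delta\rho_{ij}=\sum_l\rho_{il}\otimes\rho_{lj}$, whose image under the counit is the identity. The equivariant $H^0(\A)$-comodules are the representations of ${\rm Spec}\,H^0(\A)\rtimes G$.

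\begin{theorem}\label{ThPer}
The functor $(V,g)\mapsto(V,\Phi(g))$, $f\mapsto f$, is a tensor equivalence between ${\rm Per}(R)$ and the category of finite dimensional $G$-equivariant $H^0(\A(R))$-comodules.
\end{theorem}

\begin{proof}
In Steps 1--3 we ignore the differential, and compare all period matrices with equivariant $\A^0$-comodules.

{\it Step 1: the functor.} Deconcatenation of the powers $[x]^n$ shows that $\Phi(g)$ is a comodule structure. By (\ref{inner}), equation (\ref{mor}) gives $[f+b][g]=[g'][f+a]$ over $\U$, that is,
\[
\Phi(g')\,(f+[b])=(f+[a])\,\Phi(g).
\]
By (\ref{outer}), this becomes $\Phi(g')f=f\Phi(g)$ over $\A$. So we have a faithful functor.

{\it Step 2: tensor products.} Regard $x$, $x'$, $P=\Phi(g)$ and $P'=\Phi(g')$ as matrices on $V\otimes V'$. Let $Q$ be the matrix with the entries $P_{ij}*P'_{lm}$. Apply (\ref{product}) to $1-P=[x]P$ and $1-P'=[x']P'$. We get
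\[
1-P-P'+Q=[x](P-Q)+[x'](P'-Q)-[xx']Q=2-P-P'-[x+x'+xx']Q.
\]
Thus $[g\otimes g']Q=1$, which says that $Q=\Phi(g\otimes g')$.

{\it Step 3: the equivalence.} Let $Z^0$ be a complement as in (\ref{split}). Every period matrix factors as
\[
g=(1+b)(1+z)(1+a),\qquad a\in A^0\langle\n\rangle,\ z\in Z^0\langle\n\rangle,\ b\in B^0\langle\n\rangle.
\]
Indeed, suppose that this holds up to an error in $C^0\langle\n^j\rangle$. Adding the three components of the error to $a,z,b$ moves the error into $C^0\langle\n^{j+1}\rangle$, and $\n$ is nilpotent. So $(V,g)$ is isomorphic to $(V,1+z)$.

By Proposition \ref{normal}, $\A^0=\T(Z^0)$ as $G$-equivariant coalgebras. If $f$ intertwines $\Phi(1+z)$ and $\Phi(1+z')$, the words of length one give $fz=z'f$. So the functor is full.

Let $\rho=\sum\rho_n$ be an equivariant $\T(Z^0)$-comodule structure on $V$, decomposed by length. The comodule axioms say that $\rho_0=1$ and $\rho_n=\rho_1^n$. Write $\rho_1=-[z]$ and $z=\sum\nu_i\otimes z_i$, with the $z_i$ linearly independent. The span $N\subset\End V$ of the $\nu_i$ is $G$-stable. For large $n$ we have $\rho_n=0$, and hence $N^n=0$. So $z$ lowers the filtration $N^jV$, and $\rho=\Phi(1+z)$. The functor is essentially surjective.

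{\it Step 4: the differential.} It remains to show that $d\Phi(g)=0$ over $\A$ if and only if $g$ is horizontal. By Lemma \ref{lead}, $dg=g\alpha+\zeta-\beta g$ in a unique way. If $\zeta=0$, the uniqueness shows that $\alpha$ and $\beta$ are invariant. So $g$ is horizontal exactly when $\zeta=0$. With $\Phi=\Phi(g)$, we have over $\U$
\[
d\Phi=-\Phi\,[dg]\,\Phi=-[\alpha]\,\Phi+\Phi\,[\beta]-\Phi\,[\zeta]\,\Phi.
\]
The first two terms on the right vanish over $\A$. For the filtration of $\End V$, the matrices $\Phi[\zeta]\Phi$ and $[\zeta]$ have the same leading term. Since $Z^1\to\A$ is injective by Proposition \ref{normal}, the last term vanishes over $\A$ only if $\zeta=0$.
\end{proof}

The functor in Theorem \ref{ThPer} involves no choices. The complements occur only in the proof.

\subsection{Proof of Theorem \ref{Main}}\label{pfmain}

Let $\cS={\rm Rep}(G)$ be graded by a weight, compatibly with the tensor product. Write $V_-$ for the part of $V$ of negative weight. Let $\sF$ be a left exact linear functor from $\cS$ to vector spaces, extended to ind-objects by direct limits. View $\OO={\mathcal O}(G)$ as an ind-object by right translations. Left translations make $\sF(\OO_-)$ a representation of $G$.

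\begin{lemma}\label{regular}
There is a natural isomorphism $\sF(V_-)=\sF(\OO_-)\langle V\rangle$. It is compatible with morphisms of functors $\sF$, and with natural products $\sF(V)\otimes\sF(V')\to\sF(V\otimes V')$. If $\sF$ is exact, then $\sF(\OO_-)$ is an injective representation. The same holds without the subscripts ``$-$''.
\end{lemma}

\begin{proof}
The map $v\mapsto(\gamma\mapsto\gamma v)$ identifies $V$ with the kernel which defines $(V\otimes\OO)^G$. It commutes with right translations and with tensor products. Apply the left exact functor $V\mapsto\sF(V_-)$. If $\sF$ is exact, then so is $\Hom_G(-,\sF(\OO_-))$ on finite dimensional representations. This implies injectivity, since representations are locally finite.
\end{proof}

Apply this to the exact functors $V$, $V_\C$, $F^0V_\C$ on split Hodge structures. In the triple (\ref{RS}), $A\oplus B$ is injective, so (\ref{split}) holds. The period matrices on $V$ are the elements of $1+W_{-1}\End V_\C$, and all are horizontal. Their entries are the functions $x_{ij}$ of Section \ref{mainex}.

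Let $V=\gr^WH$. The functor $F^0$ is exact on mixed Hodge structures, so the identity of $V$ lifts to some $s_F\in F^0W_0\Hom(V,H)_\C$. By a dimension count, $s_F^{-1}$ also preserves $F$. Choose $s_W$ and $s_F$ for each $H$, and send $H$ to $(V,s_F^{-1}s_W)$.

A morphism $\phi:H\to H'$ with $\gr^W\phi=f$ gives a solution of (\ref{mor}), namely
\begin{equation}\label{ab}
f+a=(s'_W)^{-1}\phi\,s_W,\qquad f+b=(s'_F)^{-1}\phi\,s_F.
\end{equation}
Conversely, (\ref{mor}) says that the two equations (\ref{ab}) define the same map $\phi$. This map is rational and preserves $W$ and $F$. Since $\gr^W$ is faithful, our functor is fully faithful. Any $(V,g)$ comes from the space $V$ with the Hodge filtration $g^{-1}F$. So the functor is an equivalence.

Compose it with the equivalence of Theorem \ref{ThPer}. Taking $\phi={\rm id}$ in (\ref{ab}) shows that the comodule structure on $\gr^WH$ is independent of the splittings. Tensor products of splittings are splittings, so we get a tensor equivalence. It commutes with the functors to $\cS$, and takes the objects of $\cS$ to trivial comodules. By Tannaka duality, ${\rm U}\rtimes G={\rm Spec}\,\A(R_\cS)\rtimes G$, compatibly with both factors. On matrix coefficients this isomorphism is (\ref{periodmap}). \qed

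\section{The Galois group of the category of variations}\label{S4}

\subsection{Variations on a complex manifold}

Let $X$ be a connected complex manifold with a base point. A {\it variation} is a rational local system $H$, with a filtration $W$ by local subsystems and a filtration $F$ by holomorphic subbundles, such that $\nabla F^p\subset\Omega^1\otimes F^{p-1}$ and the fibers are mixed Hodge structures. Let $\cS$ be a Tannakian subcategory of the category of direct sums of pure variations, with Galois group $G$. As before, the variations with $\gr^W$ in $\cS$ have Galois group ${\rm U}\rtimes G$. Put $\cH_\cS(X):={\mathcal O}({\rm U})$.

\paragraph{The period triple.}
We attach three complexes to a variation $H$.
\begin{itemize}
\item An element of $\sC(H)$ assigns to each smooth simplex $\sigma:\Delta^m\to X$ a smooth form on $\Delta^m$ with values in $\sigma^*H_\C$, compatibly with faces and degeneracies.
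\item $\sA(H)\subset\sC(H)$ is Sullivan's complex \cite{Su}. Its forms are polynomial with rational coefficients in a flat basis of $\sigma^*H$.
\item $\sB(H):=\bigoplus_{p,q}\cE^{p,q}(X,F^{-p})$, where $\cE$ denotes smooth forms. It embeds in $\sC(H)$ by pull-back. It is a subcomplex by Griffiths transversality.
\end{itemize}
These functors are left exact and compatible with tensor products. The functor $\sB^0$ is exact, since $F^0$ is. The functor $\sA^0$ is exact too. Indeed, a rational polynomial function on $\partial\Delta^m$ extends to $\Delta^m$ \cite[\S7]{Su}, so sections can be lifted by induction on the dimension of non-degenerate simplices.

\begin{lemma}\label{cap}
$\sA(H)\cap\sB(H)$ is the space of flat rational sections of $F^0$, placed in degree $0$.
\end{lemma}

\begin{proof}
A continuous section with rational values is flat. Let $\eta$ lie in the intersection and have degree $n>0$. On a coordinate ball, the integral of $\eta$ over an affine $n$-simplex is rational, and depends continuously on the vertices. It vanishes for constant simplices, hence always. So $\eta=0$.
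\end{proof}

By Lemmas \ref{cap} and \ref{regular},
\[
R_X:=\bigl(\sA(\OO_-),\ \sC(\OO_-),\ \sB(\OO_-)\bigr)
\]
is a period triple satisfying (\ref{split}). Its period matrices are the elements of $1+\sC^0(W_{-1}\End V)$.

\paragraph{Splittings.}
Put $V=\gr^WH$. By {\it splittings} we mean sections $s_W\in\sA^0(\Hom(V,H))$ and $s_F\in\sB^0(\Hom(V,H))$ which preserve $W$ and induce the identity on $\gr^W$. Let $L\subset W_0\Hom(V,H)$ be the preimage of the line $\Q\cdot{\rm id}\subset\gr^W_0\End V$. Lifting $1$ along the surjection
\begin{equation}\label{L}
\pi:L\longrightarrow\Q(0)
\end{equation}
shows that splittings exist. In the same way we find sections $s'$ in the opposite direction. Since $s's$ is unipotent, the formula $s^{-1}=(s's)^{-1}s'$ shows that $s_W^{-1}$ lies in $\sA^0$ and $s_F^{-1}$ lies in $\sB^0$.

\begin{theorem}\label{ThVar}
The matrices $\Phi(s_F^{-1}s_W)$ do not depend on the splittings, and define a $G$-equivariant isomorphism of Hopf algebras
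\[
\cP:\cH_\cS(X)\stackrel{\sim}{\longrightarrow}H^0(\A(R_X)).
\]
\end{theorem}

\begin{proof}
As in Section \ref{pfmain}, it suffices to show that $H\mapsto(V,g)$, where $g=s_F^{-1}s_W$, is an equivalence onto ${\rm Per}(R_X)$.

The matrix $g$ satisfies (\ref{hor}) with $\alpha=s_W^{-1}ds_W$ and $\beta=s_F^{-1}ds_F$. A morphism of variations gives (\ref{mor}) through (\ref{ab}). Conversely, if (\ref{mor}) holds, then (\ref{ab}) defines a section $\phi$ of $W_0\Hom(H,H')$ which lies in $\sA^0\cap\sB^0$. By Lemma \ref{cap} it is a morphism of variations. So the functor is fully faithful.

Now let $(V,g)$ satisfy (\ref{hor}). By Lemma \ref{lead}, the connections $d+\alpha$ and $d+\beta$ are flat. Let $H_\C$ be the local system of flat sections of $d+\beta$ on the smooth bundle underlying $V$. This connection preserves $W$ and induces $d$ on $\gr^W$. Since $\beta^{0,1}F^p\subset F^p$ and $\beta^{1,0}F^p\subset F^{p-1}$, the filtration $F$ is holomorphic and transversal for $d+\beta$.

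For a point $y$, viewed as a $0$-simplex, define the rational structure $H_y:=g(y)V_y$. On a smooth simplex $\sigma$, let $u$ be the solution of $du+\alpha_\sigma u=0$ which equals $1$ at the first vertex. It is a finite sum of iterated integrals of $\alpha_\sigma$ along the segments issuing from that vertex. So $u$ is a unipotent matrix of rational polynomials. By (\ref{hor}),
\[
(d+\sigma^*\beta)(g_\sigma u)=0.
\]
Thus $g_\sigma u$ is a flat frame, and it spans $H_y$ over $\Q$ at every vertex $y$. Taking $1$-simplices, we see that the $H_y$ form a local system. We have obtained a variation $H$ with $\gr^WH=V$. Finally, the formula $g_\sigma=(g_\sigma u)u^{-1}$ shows that $g\in\sA^0(\Hom(V,H))$. So $s_W=g$ and $s_F={\rm id}$ are splittings of $H$, with the period matrix $g$.
\end{proof}

Splittings pull back to splittings. So $\cP$ commutes with holomorphic pull-backs, and on each fiber it gives the isomorphism of Theorem \ref{Main}.

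\begin{corollary}
i) Let $X$ be a contractible Stein manifold. Then Theorem \ref{ThVar} also holds for the triple of holomorphic forms
\[
\bigl(\Gamma(X,\OO_-),\ \ \Omega^\bullet(X,\OO_-),\ \ F^0\Omega^\bullet(X,\OO_-)\bigr).
\]
ii) Let $X$ be arbitrary, and let $\cS$ consist of polarizable variations. For $V\in\cS$ of negative weights, the complex ${\rm Cobar}(\A(R_X))\langle V\rangle$ is quasi-isomorphic to the analytic Deligne complex with coefficients in $V$,
\[
{\rm Cone}\bigl(\sA(V)\oplus\sB(V)\to\sC(V)\bigr)[-1].
\]
\end{corollary}

\begin{proof}
i) The map to $R_X$ is a quasi-isomorphism on each of the three terms, by the theorems of de Rham and Dolbeault and Cartan's Theorem B. Apply Corollary \ref{quis} i).

ii) The category $\cS$ is semisimple, so taking invariants is exact. Apply Corollary \ref{quis} ii) and Lemma \ref{regular}.
\end{proof}

\paragraph{Example.}
For Hodge--Tate variations, the triple in i) has $B=\bigoplus_{n>0}\Omega^{\geq n}t^n$. If $x_i\in{\mathcal O}t$, then $dx_i\in B$, and therefore
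\[
d[x_1|\dots|x_n]=\sum_{i<n}[x_1|\dots|dx_i\cdot x_{i+1}|\dots|x_n].
\]
This is the formula by which the differential ${\mathcal D}$ is defined in \cite{GZ}.

\subsection{Admissible variations}

Let $X$ be the complement of a normal crossing divisor in a complex manifold; for example, a smooth variety in a good compactification. Let $D$ be the smooth locus of the divisor. A {\it chart} at $y\in D$ is a polydisc with coordinates $(z,w)$, mapped to a neighborhood of $y$ by $(z^m,w)$ for some $m\geq1$, in such a way that $z=0$ corresponds to $D$. We use the following results of Steenbrink--Zucker, Deligne and Kashiwara; see \cite{SZ}, its appendix, and \cite[\S\S1, 4, 5]{Ka}.
\begin{enumerate}
\item[(a)] Admissibility can be tested in codimension one. Namely, a graded-polarizable variation $H$ is admissible if and only if each $y\in D$ has a chart on which the following hold. The monodromy is unipotent, and its logarithm has a monodromy filtration $M$ relative to $W$. The filtration $F$ extends to the canonical extension $\overline H$, with $\gr_F\gr^W\overline H$ locally free.
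\item[(b)] Admissible variations form a Tannakian subcategory. The data $\overline H$, $F$, $M$ are compatible with morphisms, tensor products and duals.
\item[(c)] For admissible $H$, the fibers of $(\overline H,\overline M,F)$ along $z=0$ are mixed Hodge structures, functorially in $H$.
\end{enumerate}

\paragraph{The period triple.}
On a chart put $\cE_{\log}=\cE+\frac{dz}{z}\cE$, and let ${\mathcal J}\subset\cE_{\log}$ be the ideal generated by $z$, $\bar z$ and $d\bar z$. For admissible $H$, let $\sB_\ad(H)\subset\sB(H)$ consist of the forms which, on some chart as in (a) at each $y\in D$, belong to
\begin{equation}\label{K}
\cE\otimes\overline M_0\ +\ \frac{dz}{z}\,\cE\otimes\overline M_{-2}\ +\ {\mathcal J}\otimes\overline H.
\end{equation}
This condition is preserved by changes of coordinates and by taking further roots of $z$. It is compatible with morphisms and tensor products by (b). It is stable under $d$, since $d{\mathcal J}\subset{\mathcal J}$ and the logarithm of the monodromy lowers $M$ by $2$.

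In degree $0$, by Taylor's formula, (\ref{K}) consists of the smooth sections of $\overline H$ which lie in $\overline M_0$ along $z=0$. In degree $1$, its elements have the form $\beta_0+\frac{dz}{z}\beta_1$, where $\beta_0,\beta_1$ are smooth and $\beta_1$ lies in $\overline M_{-2}$ along $z=0$.

Suppose that $\cS$ consists of admissible variations, and put
\[
R_X^\ad:=\bigl(\sA(\OO_-),\ \sC(\OO_-),\ \sB_\ad(\OO_-)\bigr).
\]
Condition (\ref{split}) holds, since $\cS$ is semisimple.

\begin{theorem}\label{ThAdm}
The period map identifies the Hopf algebra of admissible variations on $X$ with $\gr^W$ in $\cS$ with $H^0(\A(R_X^\ad))$. The identification is canonical and $G$-equivariant.
\end{theorem}

\begin{proof}
{\it Step 1: an admissible $H$ has a splitting $s_F$ in $\sB^0_\ad$.}
We must lift $1$ along a surjection (\ref{L}) of admissible variations. Work on a chart at $y$. Along $z=0$, each function $\dim(F^p\cap\overline M_0)$ is upper semicontinuous. By (c) and the Hodge symmetry,
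\[
\sum_pp\dim\gr_F^p\overline M_0=\frac12\sum_{j\leq0}j\dim\gr^M_jL.
\]
So, for $p_0$ small enough, the sum of these functions over $p>p_0$ is constant. Hence each of them is locally constant, and $F^0\cap\overline M_0$ is a holomorphic bundle along $z=0$.

Morphisms of mixed Hodge structures respect the Deligne bigrading, so $\pi$ does not vanish on the fiber of this bundle at $y$. Take a local section on which $\pi\neq0$. Extend it to a section $s$ of $F^0\overline L$, and replace $s$ by $s/\pi(s)$. Average it over the covering group of the chart. We get a lift of $1$ which satisfies (\ref{K}) near $y$. These lifts, and any lift over $X$, are glued by a partition of unity on $X\cup D$.

The same argument gives a section in the opposite direction, so $s_F^{-1}$ also lies in $\sB^0_\ad$. Consequently $\beta=s_F^{-1}ds_F$, and the element $b$ in (\ref{ab}), lie in $\sB_\ad$. The proof of Theorem \ref{ThVar} now gives a fully faithful functor to ${\rm Per}(R^\ad_X)$.

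{\it Step 2: essential surjectivity.}
Given $(V,g)\in{\rm Per}(R_X^\ad)$, let $H$ be the variation with the connection $d+\beta$ built in the proof of Theorem \ref{ThVar}. Take a chart on which $V$ is as in (a) and $\beta=\beta_0+\frac{dz}{z}\beta_1$ is as above.

The form $\beta^{0,1}$ is smooth on the whole chart, and $(\bar\partial+\beta^{0,1})^2=0$ by continuity. By the Koszul--Malgrange theorem, this operator makes the smooth bundle underlying $\overline V$ into a holomorphic bundle $\widetilde H$. It preserves $W$ and $F$, so these are filtrations by holomorphic subbundles. Moreover, $\gr_F\gr^W\widetilde H=\gr_F\overline V$ is locally free.

In a holomorphic frame of $\widetilde H$, the coefficients of the connection in the basis $dz/z,dw_i$ are smooth, and holomorphic for $z\neq0$. So they are holomorphic, and the connection is logarithmic. Its residue is
\[
r={\rm Res}_V+\beta_1|_{z=0}.
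\]
It is nilpotent, since it equals ${\rm Res}_V$ on $\gr^W$. Hence the monodromy is unipotent, and $\widetilde H$ is the canonical extension $\overline H$.

The filtration $\overline M$ of $\overline V|_{z=0}$ satisfies $r\overline M_j\subset\overline M_{j-2}$, and induces the required monodromy filtrations on $\gr^W$. So it is the monodromy filtration of $r$ relative to $W$. By (a), $H$ is admissible. The identity map $\overline V\to\overline H$ is smooth, preserves $F$, and preserves $\overline M$ along $z=0$. So $s_F={\rm id}$ lies in $\sB^0_\ad$, and $g$ is a period matrix of $H$. We conclude as in Section \ref{pfmain}.
\end{proof}

We make no claim about the higher cohomology of $\A(R_X^\ad)$.

\section{Period morphism for Breuil--Kisin--Fargues modules}\label{S5}

\paragraph{Admissible pairs.}
Let $k=\Q_p$ and $\B_e=\B_{\rm crys}^{\varphi=1}$. For an isocrystal $D$ over $\breve\Q_p$, put $D_e=(D\otimes_{\breve\Q_p}\B_{\rm crys})^{\varphi=1}$. An {\it admissible pair} $H=(D,\cL)$ consists of an isocrystal and a $\B^+_{\rm dR}$-lattice $\cL\subset D\otimes_{\breve\Q_p}\B_{\rm dR}$, such that the corresponding modified bundle on the Fargues--Fontaine curve is trivial. This means that there is a $\Q_p$-subspace $\omega(H)\subset D_e$, necessarily equal to $D_e\cap\cL$, with
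\[
\omega(H)\otimes\B_e=D_e,\qquad\omega(H)\otimes\B^+_{\rm dR}=\cL.
\]
Morphisms are the maps of isocrystals which respect the lattices. We use the following facts from \cite{An}, \cite{HK}. The isogeny category of rigidified Breuil--Kisin--Fargues (BKF) modules over $\C_p$ is equivalent to the category of admissible pairs. This category is Tannakian, with the fiber functor $\omega$, and the functor $H\mapsto D(H)$ is exact. The Tate object $\Q_p(n)$ is given by $D=\breve\Q_pe$, $\varphi e=p^{-n}e$ and $\cL=t^n\B_{\rm dR}^+e$.

Call $H$ {\it pure} of slope $\lambda$ if $D(H)$ is isoclinic of slope $\lambda$. Call it {\it mixed} if it has a finite increasing filtration $W_\lambda$ by subobjects, with $\gr^W_\lambda H$ pure of slope $\lambda$. Let $\cS$ be a Tannakian subcategory of the category of direct sums of pure objects; the latter are the $p$-adic Hodge structures of \cite{HK}. Define $G$, $\OO$ and $\OO_-$ as before, with the slope in place of the weight.

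\begin{theorem}\label{ThBKF}
i) The mixed BKF modules with $\gr^W$ in $\cS$ form a tensor category canonically equivalent to that of comodules in $\cS$ over the Hopf algebra $\A(\OO_-,\,\OO_-\otimes\B_e,\,0)$.

ii) The iterated extensions of Tate objects, taken in any order, form a tensor category canonically equivalent to that of finite dimensional graded comodules over $\A(\Q_p[t^{\pm1}],\,\B_e[t^{\pm1}],\,0)$.
\end{theorem}

\begin{proof}
In ii), let $\cS$ consist of the sums of Tate objects. Then the triple is $(\OO,\OO\otimes\B_e,0)$. In both cases, a complement to $\Q_p$ in $\B_e$ gives (\ref{split}).

In both cases there is a tensor functor $H\mapsto V\in\cS$ with a natural identification $D(V)=D(H)$. In i), take $V=\gr^WH$ and use the slope decomposition of $D(H)$. In ii), $D(H)$ has integral slopes. By the Dieudonn\'e--Manin theorem, $D$ is an equivalence between $\cS$ and the category of such isocrystals, and this defines $V$.

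Let $H_i$ be the filtration $W$ in case i), and a filtration with Tate quotients in case ii). Then $D(H_i)=D(V_i)$ for subobjects $V_i\subset V$, and $H_i/H_{i-1}=V_i/V_{i-1}$. Choose a filtered linear isomorphism $s:\omega(V)\to\omega(H)$ which induces the identity on these quotients. Put
\begin{equation}\label{gp}
g:\ \omega(V)\otimes\B_e\stackrel{s}{\longrightarrow}\omega(H)\otimes\B_e=D_e=\omega(V)\otimes\B_e.
\end{equation}
Then $g-1$ lowers the filtration $V_i$. So $g$ is a period matrix, by Lemma \ref{regular}.

A morphism $f:V\to V'$ comes from a morphism $H\to H'$, necessarily unique, if and only if the induced map $D_e\to D'_e$ takes $\omega(H)=g\,\omega(V)$ into $\omega(H')=g'\omega(V')$. This says that $a:=(g')^{-1}fg-f$ is defined over $\Q_p$, which is (\ref{mor}) with $b=0$. In case i), $a$ automatically has negative slopes.

Conversely, let $g$ be a period matrix for a filtration $V_i$; in case i) we may take the filtration by slopes. The pairs $H_i=(D(V_i),\,g\cL(V_i))$ are admissible, with $\omega(H_i)=g\,\omega(V_i)$. Their successive quotients are the $V_i/V_{i-1}$, and the largest of them has the period matrix $g$. So our category is equivalent to ${\rm Per}(R)$. Apply Theorem \ref{ThPer} as in Section \ref{pfmain}.
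\end{proof}

The next statement is the conjecture of \cite[\S5.2]{GZ}. A proof was announced there for a later paper; we do not know of one in print.

\begin{corollary}
The category of mixed Tate BKF modules is canonically tensor equivalent to the category of finite dimensional graded comodules over the Hopf algebra
\[
\A^\varphi_\bullet({\rm R}_{\rm crys})=\Q_p\oplus\bigoplus_{n\geq1}(\B_{\rm dR}/t\B^+_{\rm dR})\otimes(\B_{\rm crys}^{\varphi=p})^{\otimes n-1}.
\]
On mixed Tate crystalline Galois representations, and hence on the realizations of mixed Tate motives unramified at the given place, it induces the crystalline period map of \cite{GZ}.
\end{corollary}

\begin{proof}
Apply Theorem \ref{ThBKF} i) to the sums of Tate objects, and Lemma \ref{Tate} to $\Lambda=\B_e$. We have $\B_et=\B_{\rm crys}^{\varphi=p}$, and $\B_et/\Q_pt=\B_{\rm dR}/t\B^+_{\rm dR}$ by the fundamental exact sequence.

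A crystalline representation $H$ gives the pair $({\rm D}_{\rm crys}(H)\otimes_{K_0}\breve\Q_p,\ H\otimes\B^+_{\rm dR})$. The period operator of \cite[\S5.2]{GZ} compares a $\Q_p$-linear splitting of $W$ with the splitting of $H\otimes\B_{\rm crys}$ by slopes. So it is the operator (\ref{gp}). Both period maps apply the formula (\ref{periodmap}) to it.
\end{proof}

\section{Appendix: Integral coefficients}

Let ${\rm MHT}_\Z$ be the category of integral mixed Hodge--Tate structures with torsion-free graded pieces.

\begin{proposition}
There is no graded coalgebra $K$ over $\Z$, flat or not, for which $\gr^W$ lifts to a full functor from ${\rm MHT}_\Z$ to graded $K$-comodules.
\end{proposition}

\begin{proof}
On $\C^3$, put $W_{-2n}=\langle e_n,\dots,e_2\rangle$ and $F^{-n}=\langle e_0,\dots,e_n\rangle$. Consider the lattices
\[
H=\langle e_0+\tfrac12e_1,\ e_1,\ e_2\rangle,\qquad
H'=\langle e_0+e_1,\ e_1+\tfrac12e_2,\ e_2\rangle,\qquad
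H''=\langle e_0-\tfrac12e_2,\ e_2\rangle\subset H'.
\]
Suppose that a lift exists. Let $\rho_{20}\in K$ be the coefficient of $e_2$ in the coaction of $e_0$. The last coordinate is a morphism $H\to\Z(2)$, so $\rho_{20}(H)=0$. The map ${\rm diag}(1,2,1)$ is a morphism $H\to H'$, so $\rho_{20}(H')=0$. The inclusion $H''\subset H'$ then gives $\rho_{20}(H'')=0$.

Since $\Z(2)$ is a subobject of $H''$, it follows that the projection $\gr^WH''\to\Z(2)$ is a map of comodules. It does not come from a morphism $H''\to\Z(2)$. Such a morphism would kill $e_0\in F^0$, and so would send $e_0-\frac12e_2$ to $-\frac12e_2\notin\Z e_2$.
\end{proof}

\end{document}
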